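\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\newcommand{\md}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Constraining Sharp Transitions in Single-Field Inflation at All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Single-field models of primordial black hole formation often end a period of ultraslow roll with a sharp transition, and their full power spectrum is known only to one loop. In this Letter, we obtain the correction at every loop order, in the decoupling limit and to leading order in the duration $\Delta N$ of the transition. The $L$-loop term has a closed form, is positive, and has relative size $\cP^L/\Delta N^{4L-1}$, where $\cP$ is the small-scale amplitude. For any monotonic transition, the two-loop term is small compared with the one-loop term only if $\cP\ll0.57\,\Delta N^4$. This is parametrically stronger than the Kristiano-Yokoyama bound $\cP\ll0.03$. Every term diverges for an instantaneous transition, but the sum of all loops in the regulated theory stays finite. Its leading part has relative size $\cP^{1/4}$, with a coefficient that is bounded independently of the cutoff and of the sharpness of the potential. The exponent $1/4$ is optimal.
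\end{abstract}

\maketitle

Primordial black holes (PBHs) \cite{Zeldovich,Hawking,CarrHawking} are a candidate for dark matter and a probe of scales far below those seen in the cosmic microwave background (CMB) \cite{CarrReview}. They form in appreciable numbers when the curvature power spectrum reaches $\cO(0.01)$ on some small scale. In single-field inflation this is usually arranged by a period of ultraslow roll (USR) \cite{Ivanov,Kinney,MotohashiHu}, after which the inflaton returns to slow roll (SR). The return changes the second SR parameter $\eta$ by an amount $\Delta\eta$ of order unity, and it is often modeled as instantaneous.

Kristiano and Yokoyama \cite{KY} observed that such a transition generates a large self-interaction. From the one-loop correction on CMB scales they obtained the perturbativity bound
\begin{equation}
\cP\ll\frac{1}{(\Delta\eta)^2}\simeq0.03 \label{ky}
\end{equation}
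on the small-scale amplitude $\cP\equiv\Delta^2_{s(\mathrm{PBH})}$. They argued that the same condition makes each loop order smaller than the previous one. The large-scale part of this argument has been much debated \cite{Riotto,Firouzjahi}. Many later calculations find that the scale-invariant correction cancels once all vertices and tadpoles are included \cite{Fumagalli,Tada,Inomata,Kawaguchi,Iacconi}, and the cancellation has been traced to dilatation symmetry \cite{Ema,FangWard,Artigas}.

On small scales the loops do not cancel \cite{Franciolini}, and the one-loop term diverges as the transition becomes instantaneous \cite{Ballesteros}. The renormalized one-loop spectrum is now available for arbitrary backgrounds, in the form of integrals that are evaluated numerically \cite{BGR,BCP,FangGuo}. Braglia, C\'espedes, and Pinol \cite{BCP} find tails proportional to $p^2$ and $p^3$ at small wavenumber $p$, and their USR backgrounds remain perturbative up to a peak amplitude of about $0.1$. Fang and Guo \cite{FangGuo} find that, for their sharpest transition, the correction exceeds the tree-level spectrum at wavenumbers beyond the first peak. One loop cannot tell what happens in that regime.

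Much less is known at higher orders. A class of higher-loop diagrams has been evaluated on CMB scales \cite{Nikbakht}. Power counting and unitarity estimates indicate that a feature lasting $\Delta N$ e-folds becomes strongly coupled at $\cP\sim\Delta N^4$ \cite{Bartolo,Adshead,Cannone}. To our knowledge, the corresponding terms of the spectrum have been neither calculated nor summed.

In this Letter, we calculate them. The method is to expand in the number of vertices instead of the number of loops. For a sharp transition each vertex costs a small factor, while extra lines between vertices cost nothing. The first correction therefore contains all loop orders. We use it to replace \eqref{ky} by a stronger bound, and then to show that the divergence of the instantaneous limit is cured by summing the loops. Two of our tools are borrowed. One is normal ordering of the potential \cite{Coleman}. The other is a sum over $n$-particle phase space, which was applied to scattering amplitudes and tree-level correlators of oscillatory potentials in \cite{Hook,Creminelli}.

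We consider canonical inflation in the decoupling limit, $M_{\rm pl}\to\infty$ at fixed $H$ and $\dot\phi$, as in \cite{BCP,FangGuo}. The scale factor is $a=e^{Ht}$ and the action is
\begin{equation}
S=\int\md t\,\md^3r\,a^3\left[\frac12\dot\phi^2-\frac{(\partial_i\phi)^2}{2a^2}-V(\phi_\Lambda)\right]. \label{action}
\end{equation}
The regulated field has Fourier modes $\kappa(k/a)\phi_\bk$. Here $\kappa$ is any smooth function of compact support with $0\le\kappa\le1$ and $\kappa=1$ for $k/a\le\Lambda$. Near the end of USR the potential changes from flat to linear,
\begin{equation}
V'(\phi)=-3Hv_f\,f_b(\phi). \label{slope}
\end{equation}
The bare profile $f_b$ goes from $0$ to $1$ around $\phi=0$, and $f_b'$ is smooth and rapidly decreasing. The constant $v_f$ is the final SR velocity.

Vacuum fluctuations dress this profile into
\begin{gather}
f=e^{\frac12\sigma^2\partial_\phi^2}f_b,\label{dress}\\
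\sigma^2=\int\md\nu(\bk),\qquad \md\nu(\bk)=\frac{\kappa^2(k)\,\md^3k}{(2\pi)^3\,2k}. \nonumber
\end{gather}
We expand around the solution of
\begin{equation}
\ddot\phi_c+3H\dot\phi_c=3Hv_f\,f(\phi_c)
\end{equation}
with $\phi_c(0)=0$ and $\dot\phi_c(0)=v>0$. On this background $\eta=2\ddot\phi_c/H\dot\phi_c=-6+6v_ff/\dot\phi_c$. During a short transition $\dot\phi_c\simeq v$, so
\begin{equation}
\eta\simeq-6+\Delta\eta\,f,\qquad \Delta\eta=6v_f/v .
\end{equation}
The model of \cite{KY} has $v_f=v$. We define the amplitude and the duration by
\begin{equation}
\cP=\left(\frac{H^2}{2\pi v}\right)^2,\qquad
\frac{1}{\Delta N}=\int\md N\,(\partial_Nf)^2, \label{defs}
\end{equation}
where $N=Ht$. This $\cP$ is the quantity bounded in \eqref{ky}. For a linear ramp, $\Delta N$ is the full length of the ramp.

Before the transition, the fluctuation is a free field $\psi_\bk=u_k\hat a_\bk+u_k^*\hat a^\dagger_{-\bk}$ in the state $|0\rangle$, with
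\begin{equation}
u_k=\frac{H}{\sqrt{2k^3}}\left[\mathcal A_k(1+ik\tau)e^{-ik\tau}-\mathcal B_k(1-ik\tau)e^{ik\tau}\right]
\end{equation}
and $\tau=-1/aH$. The coefficients describe the entry into USR, which we treat at linear order as in \cite{KY}. Let $k_s$ and $k_e=H$ be the wavenumbers that cross the horizon at the entry and at $t=0$. We take the entry to be smooth, so that $|\mathcal A_k|\to1$ and $\mathcal B_k\to0$ rapidly for $k\gg k_s$. An infrared cutoff at a fixed fraction of $k_s$ is understood.

Our expansion parameter is
\begin{equation}
\lambda=\frac{H}{\sqrt v}=(4\pi^2\cP)^{1/4}.
\end{equation}
From now on we use units in which $v=1$, so that $H=\lambda$. We let $\lambda\to0$ while holding fixed $f_b$, $\kappa$, $\Delta\eta$, $k_e/k_s$, and
\begin{equation}
x=p/k_e .
\end{equation}
The transition then occupies a layer $|t|\lesssim1$, and $\Delta N\propto\lambda$. The ratio $\cP/\Delta N^4$ stays fixed and need not be small. All error estimates below hold up to powers of $\log\lambda$.

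Inside the layer, $\phi_c=t+\cO(\lambda)$. The Wightman function $D(X,Y)=\langle\psi_\Lambda(X)\psi_\Lambda(Y)\rangle$ equals its flat-space form
\begin{equation}
D_0=\int\md\nu(\bk)\,e^{-ik(t-t')+i\bk\cdot(\br-\br')}
\end{equation}
up to $\cO(\lambda)$. At coincident points the difference is only $\cO(\lambda^2)$, because $|u_k|^2=1/2ka^2+H^2/2k^3$ for $k\gg k_s$ and the cutoff acts on physical momentum.

We first derive an exact expression for the final curvature perturbation. A unit kick to $\dot\phi_\bp$ at time $t$ shifts the late-time value of a massless mode by $W(p/aH)/3H$, where
\begin{equation}
W(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\end{equation}
On the final linear slope the velocity tends to the constant $v_f$, so $\zeta=-H\delta\phi/v_f$ with no nonlinear correction. Integrating the Heisenberg equation of \eqref{action} then gives, for $p\neq0$,
\begin{equation}
\zeta_\bp=-\frac{H}{v_f}\psi_\bp(\infty)-H\int\md t\,W\!\left(\frac{p}{aH}\right)[f_b(\phi_\Lambda)]_\bp . \label{exact}
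\end{equation}
We have dropped a factor $\kappa(p/a)$, which equals one throughout the layer.

By the tree-level spectrum $\Delta^2_{s(0)}$ we mean the result of linear theory for the dressed profile $f$. As $\lambda\to0$, linearizing \eqref{exact} and using $\int f'\,\md t=1$ gives
\begin{equation}
\Delta^2_{s(0)}(p)\to\frac{p^3H^2}{2\pi^2v_f^2}\left|u_p(\infty)+\frac{\Delta\eta}{6}W(x)\,u_p(0)\right|^2, \label{tree}
\end{equation}
where the argument of $u_p$ is $t$. This is the usual result of matching across a kink \cite{Starobinsky}.

To go beyond tree level, we split $\zeta_\bp|0\rangle$ into its one-particle and multiparticle components in the Fock space of $\psi$. They are orthogonal, so
\begin{equation}
\Delta_s^2(p)=\frac{p^3}{2\pi^2}\left[|c(p)|^2+\mathcal S(p)\right],\qquad \mathcal S\ge0 . \label{split}
\end{equation}
The amplitude $c(p)=\langle[\zeta(\br),\hat a^\dagger_\bp]\rangle e^{-i\bp\cdot\br}$ is the linear response of $\langle\zeta\rangle$ to the shift $\psi\to\psi+h$ with $h=u_pe^{i\bp\cdot\br}$.

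We evaluate both terms with the in-in series \cite{Weinberg}
\begin{align}
f_b(\phi_\Lambda)={}&\sum_{m\ge0}i^m\int_{t_m<\dots<t_1<t}\md t_1\cdots\md t_m \nonumber\\
&\times[H_{\rm int}(t_m),\dots[H_{\rm int}(t_1),f_b(\phi_c+\psi_\Lambda)]], \label{dyson}
\end{align}
where $H_{\rm int}=\int\md^3r\,a^3[V(\phi_c+\psi_\Lambda)+3Hv_ff(\phi_c)\psi_\Lambda]$. Wick's theorem and \eqref{dress} give
\begin{align}
f_b(\phi_c+\psi_\Lambda)&=\sum_{n\ge0}\frac{f^{(n)}(\phi_c)}{n!}:\!\psi_\Lambda^n\!:\,,\label{wick}\\
H_{\rm int}&=-3Hv_f\int\md^3r\,a^3\sum_{n\ge2}\frac{f^{(n-1)}(\phi_c)}{n!}:\!\psi_\Lambda^n\!:\,. \nonumber
\end{align}
We have omitted a $c$-number in $H_{\rm int}$, and the $\cO(\lambda^2)$ change in $f$ caused by $D(X,X)-\sigma^2$.

Three facts fix the size of the $m$th term of \eqref{dyson}. First, every vertex carries the factor $3Hv_f=\lambda\Delta\eta/2$. Second, every vertex contains a derivative of $f$ and is therefore confined to the layer. The same is true of the operator $f_b$, apart from a $c$-number. Third, in a nested commutator each vertex is joined to a later point by at least one commutator $[\psi_\Lambda,\psi_\Lambda]$. The spatial Fourier transform of this commutator is smooth and compactly supported, so within the layer it falls faster than any power of the distance. Each vertex is thus integrated over a four-volume of order unity, and the $m$th term is $\cO(\lambda^m)$.

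The number of lines between the vertices plays no role in this count, and we need not expand in it. A Fourier transform in $\phi$ writes the nonlinear part of each vertex as a superposition of unitary operators $e^{iq\psi_\Lambda}$, with a weight that decreases rapidly at large $q$. A product of these operators has an expectation value of modulus at most one. Each order in $m$ is therefore finite, although it contains infinitely many loop orders.

Consider first $c(p)$. The diagrams without loops, built from the vertices \eqref{wick}, sum to the linear theory that defines $\Delta^2_{s(0)}$. In this theory the response of $\int\md t\,\langle f_b\rangle$ is of order $h$. Diagrams with $m\ge2$ contribute $\cO(\lambda^2)h$, and so does the omitted change in $f$. The only possible correction of order $\lambda$ comes from $m=1$ with at least two lines,
\begin{align}
\delta\langle f_b\rangle_X={}&-6Hv_f\sum_{n\ge2}\frac{1}{n!}f^{(n)}(\phi_c+h)_X \nonumber\\
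&\times\int_{t'<t}\md^4Y\,a^3f^{(n-1)}(\phi_c+h)_Y\,\mathrm{Im}\,[D(X,Y)^n]. \label{self}
\end{align}
At leading order we may set $a=1$, $\phi_c=t$, and $D=D_0$. We may also treat $h$ and $W$ as constants, since they vary on the Hubble scale. Because $D_0$ depends only on coordinate differences, \eqref{self} becomes $\lambda R(t+h)$ for some rapidly decreasing function $R$. Its time integral does not depend on $h$, so it drops out of the response. This is a local version of the time-shift argument that protects superhorizon modes \cite{Pimentel}. Each approximation just made costs another power of $\lambda$, and we conclude that
\begin{equation}
\frac{p^3}{2\pi^2}|c(p)|^2=\Delta^2_{s(0)}(p)+\cO(\lambda^2)\,\cP . \label{onepart}
\end{equation}

Next consider $\mathcal S(p)$. It receives no contribution from the first term of \eqref{exact}. It consists of the diagrams in which the two operators \eqref{dyson} are joined by at least two Wightman functions. For separations $1\ll r\ll1/\lambda$ each of these falls as $r^{-2}$, so the integral over $\br$ is dominated by $r=\cO(1)$. Replacing $e^{i\bp\cdot\br}$ by one costs $\cO(\lambda)$. The region $r\gtrsim1/\lambda$ has volume $\cO(\lambda^{-3})$ and $D=\cO(\lambda^2)$, so it too contributes $\cO(\lambda)$. The leading term therefore has $m=0$ in both operators, and
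\begin{gather}
\mathcal S(p)=H^2\left[W^2(x)\,\cN+\cO(\lambda)\right],\\
\cN=\sum_{n\ge2}\frac{1}{n!}\int\md t\,\md t'\,\md^3r\,f^{(n)}(t)f^{(n)}(t')\,D_0^n . \nonumber
\end{gather}

The term with $n=L+1$ lines has $L$ loops. Define $\mu(E)=\int\md\phi\,f'(\phi)e^{iE\phi}$. Each time integral gives a factor of modulus $E^{L}|\mu(E)|$, where $E=\sum_ik_i$ is the total energy of the lines. Hence $\cN=\sum_{L\ge1}\cN_L$ with
\begin{equation}
\cN_L=\int\frac{\prod_{i=1}^{L+1}\md\nu(\bk_i)}{(L+1)!}\,(2\pi)^3\delta\Big(\sum_i\bk_i\Big)E^{2L}|\mu(E)|^2 . \label{NL}
\end{equation}
Combining this with \eqref{split} and \eqref{onepart}, and using $H^5/2\pi^2=2\lambda\cP$, we obtain the spectrum to all loop orders,
\begin{equation}
\Delta_s^2(p)=\Delta^2_{s(0)}(p)+\cP\left[2\lambda\,\cN\,x^3W^2(x)+\cO(\lambda^2)\right]. \label{main}
\end{equation}
The correction is positive and has a universal shape. It rises as $p^3$ and reaches its maximum at $x\simeq2.46$, where $x^3W^2\simeq3.90$.

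The one-loop coefficient can be checked by energy conservation. The time-dependent mass $V''=-3Hv_ff'$ creates pairs with Bogoliubov coefficient $|\beta_k|=3Hv_f|\mu(2k)|/2k$. Their energy density has shot noise with spectrum $\frac12\int\md^3k\,(2k)^2|\beta_k|^2/(2\pi)^3$. This energy is taken from the inflaton, so $\delta\dot\phi=-\delta\rho$ and $\zeta=W\delta\rho/3v_f$. The result is $\mathcal S=\frac12H^2W^2\int\md^3k\,|\mu(2k)|^2/(2\pi)^3$, which agrees with $\cN_1$ for $\kappa=1$. Similar $p^3$ tails are familiar from the production of other fields \cite{Barnaby}.

We now remove the cutoff loop by loop, holding fixed the renormalized profile $f$. Each $\cN_L$ has a finite limit, since $\mu$ decreases rapidly. Ultraviolet divergences occur only in the remainder of \eqref{main}. Those of a single vertex are absorbed by \eqref{dress}, up to a logarithm of relative order $\lambda^2$. The others involve at least two vertices, so their local counterterms are $\cO(\lambda^2)$ in the action and are confined to the layer. Such a counterterm changes the integrand of \eqref{exact} by $\cO(\lambda)$. This is a subleading change in $\mathcal S$. In $c(p)$ it is another term of the form $\lambda R(t+h)$, which drops out as before. The leading correction is therefore independent of the renormalization scheme.

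The phase space of $n$ massless particles with total energy $E$ and zero total momentum is \cite{Kleiss}
\begin{align}
&\int\prod_{i=1}^n\frac{\md^3k_i}{(2\pi)^32k_i}\,(2\pi)^4\delta\Big(\sum_i\bk_i\Big)\delta\Big(E-\sum_ik_i\Big)\nonumber\\
&\qquad=\frac{(E/4\pi)^{2n-4}}{8\pi\,(n-1)!\,(n-2)!}.
\end{align}
In terms of the moments $M_j=\int_0^\infty\md E\,E^j|\mu(E)|^2$, Eq.~\eqref{NL} with $\kappa=1$ becomes
\begin{equation}
\cN_L=\frac{M_{4L-2}}{(16\pi^2)^L\,(L+1)!\,L!\,(L-1)!}. \label{NLcont}
\end{equation}
Parseval's theorem gives $M_{4L-2}=\pi\lambda^{4L-1}\int\md N\,(\partial_N^{2L}f)^2$. Since $\lambda^4/16\pi^2=\cP/4$, the $L$-loop correction is
\begin{align}
\Delta^2_{s(L)}(p)\simeq{}&\frac{2\pi\cP\,x^3W^2(x)}{(L+1)!\,L!\,(L-1)!}\left(\frac{\cP}{4}\right)^{L}\nonumber\\
&\times\int\md N\left(\frac{\partial_N^{2L}\eta}{\Delta\eta}\right)^2. \label{Lloop}
\end{align}
For a given function $\eta(N)$, the complete $L$-loop term is proportional to $\cP^{L+1}$. Therefore \eqref{Lloop} is its leading behavior as $\Delta N\to0$ at any value of $\cP$. It grows as $\Delta N^{1-4L}$, and the omitted terms are smaller by a factor $\cO(\Delta N)$.

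Two profiles illustrate this formula. If $\partial_Nf$ is a Gaussian of standard deviation $s=\Delta N/2\sqrt\pi$, the integral in \eqref{Lloop} is $\Gamma(2L-\frac12)/2\pi s^{4L-1}$. The series converges for every $\cP$, and
\begin{equation}
\sum_{L\ge1}\Delta^2_{s(L)}\simeq\frac{\sqrt\pi\,\cP^2}{16\,s^3}\,x^3W^2\;{}_2F_2\!\left(\tfrac34,\tfrac54;2,3;\frac{\cP}{s^4}\right).
\end{equation}
If $f=\frac12[1+\tanh(N/b)]$, so that $\Delta N=3b$, the integral is $(4L)!\,\zeta_{\rm R}(4L)/\pi^{4L}b^{4L-1}$, where $\zeta_{\rm R}$ is the Riemann zeta function. Then
\begin{equation}
\sum_{L\ge1}\Delta^2_{s(L)}\simeq\frac{\pi\cP^2}{15\,b^3}\,x^3W^2\left(1+\frac{2\cP}{3b^4}+\cdots\right).
\end{equation}
The ratio of successive terms approaches $64L\cP/\pi^4b^4$, so this series diverges factorially.

The one-loop term accounts qualitatively for the numerical results of \cite{FangGuo}, although their backgrounds differ from ours in detail. Their correction peaks well beyond the first tree-level peak, and it grows about 56-fold when the transitions are made four times sharper. Our formula puts the maximum at $2.46\,k_e$ and gives a factor $4^3=64$. At the first tree-level peak, which lies at a few times $k_s$, the correction is suppressed by $x^3$. A test of perturbativity at that peak can therefore miss it.

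We can now derive a bound that holds for every profile with $f'\ge0$. Such a profile has $|\mu|\le1$. Define $\Omega_j=[(j+1)M_j]^{1/(j+1)}$. For $l>j$,
\begin{equation}
\int_0^\infty\md E\,\big(E^l-\Omega_j^{l-j}E^j\big)\left[|\mu|^2-\theta(\Omega_j-E)\right]\ge0,
\end{equation}
because the two factors always have the same sign. The term proportional to $E^j$ integrates to zero, and what remains states that $\Omega_l\ge\Omega_j$. By \eqref{defs}, $\Omega_0=M_0=\pi\lambda/\Delta N$. It follows that $M_2\ge\Omega_0^3/3$ and $M_6/M_2\ge\frac37\Omega_2^4\ge\frac37\Omega_0^4$. Substituting in \eqref{NLcont}, the leading terms \eqref{Lloop} obey
\begin{equation}
\Delta^2_{s(1)}\ge\frac{\pi^3\cP^2}{12\,\Delta N^3}\,x^3W^2,\qquad
\frac{\Delta^2_{s(2)}}{\Delta^2_{s(1)}}\ge\frac{\pi^4\cP}{56\,\Delta N^4}. \label{lower}
\end{equation}
The criterion of \cite{KY}, that each loop order be much smaller than the previous one, therefore requires
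\begin{equation}
\cP\ll\frac{56}{\pi^4}\,\Delta N^4\simeq0.57\,\Delta N^4 . \label{bound}
\end{equation}

For $\Delta N=0.1$ this reads $\cP\ll6\times10^{-5}$, which is about 500 times stronger than \eqref{ky}. For an instantaneous transition it leaves no allowed amplitude. The one-loop term can also be compared with the tree level. For $\Delta\eta=6$ and $k_s\ll k_e$, Eq.~\eqref{tree} gives $\Delta^2_{s(0)}=\cP|1+W(1-ix)e^{ix}|^2$, which is $3.64\,\cP$ at $x=2.46$. The relative correction there is at least $2.7\,\cP/\Delta N^3$. For $\cP=0.01$, the two-loop term overtakes the one-loop term at $\Delta N\simeq0.36$ or more, and the one-loop term overtakes the tree level at $\Delta N\simeq0.30$ or more. These thresholds are subject to $\cO(\Delta N)$ corrections, but the failure of the loop expansion for $\Delta N\ll1$ is not.

It remains to find what happens when the potential itself is too sharp for \eqref{bound}, as in the kink model of \cite{KY}. We return to the regulated theory and let $f_b$ be any nondecreasing profile. By \eqref{dress},
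\begin{equation}
|\mu(E)|^2\le e^{-\sigma^2E^2}, \label{gauss}
\end{equation}
with equality in the limit of a kink, where $f_b$ is a step function. Hence $M_0\le\sqrt\pi/2\sigma$. Together with $\sigma^2\ge\Lambda^2/8\pi^2$, this gives
\begin{equation}
\cP\le\frac{1}{2\pi}\left(\frac{H}{\Lambda}\right)^2\Delta N^2 . \label{smear}
\end{equation}
The transition creates pairs with momenta of order $\Omega_0/2=\pi H/2\Delta N$. If the cutoff lies above this scale, \eqref{smear} implies $\cP\le2\Delta N^4/\pi^3$. No assumption about the size of the loops is needed here. Vacuum fluctuations smear the potential, and a sharper transition is not realized.

The same smearing bounds the sum of all loops. We estimate \eqref{NL} in two ways. In the first, we use $\kappa\le1$ for every line, and insert \eqref{gauss} in \eqref{NLcont}. Since $\Gamma(2L-\frac12)\le(2L-1)!\le4^{L-1}L!\,(L-1)!$ and $(L+1)!\ge L(L/e)^L$,
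\begin{equation}
\cN_L\le\frac{\sigma\,(4\pi^2\sigma^4)^{-L}}{8\,(L+1)!}\le\frac{\sigma}{8L}\left(\frac{w}{L}\right)^L,\quad w=\frac{e}{4\pi^2\sigma^4}. \label{est1}
\end{equation}

In the second, we insert $1=\sum_ik_i/E$ in \eqref{NL} and replace it by $(L+1)k_{L+1}/E$, using the symmetry of the integrand. The integral over $\bk_{L+1}$ removes the delta function and gives a factor of at most $1/2$. The remaining $L$ measures have total weight $\sigma^{2L}$. Therefore
\begin{gather}
\cN_L\le\frac{\sigma^{2L}}{2\,L!}\max_E\,E^{2L-1}e^{-\sigma^2E^2}=\sigma B_L,\label{est2}\\
B_L=\frac{1}{2\,L!}\left(\frac{L-1/2}{e}\right)^{L-1/2}. \nonumber
\end{gather}
By concavity of the logarithm,
\begin{equation}
\log\frac{(L+1)B_{L+1}}{LB_L}=\int_{L-1/2}^{L+1/2}\md y\,\log y-\log L\le0,
\end{equation}
so $B_L\le B_1/L$ with $B_1=1/\sqrt{8e}>1/8$.

Using \eqref{est1} for $L>w$ and \eqref{est2} otherwise, we have $\cN_L\le\sigma B_1\min(1/L,\,w/L^2)$. For $w\ge1$, comparison with an integral shows that the sum of this minimum over $L$ is at most $2+\log w$. For $w<1$ it is at most $2w$. Both are bounded by $4e^{-1/2}w^{1/4}$. The product $\sigma w^{1/4}=e^{1/4}/\sqrt{2\pi}$ does not depend on the cutoff, and we arrive at
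\begin{equation}
\cN\le e^{-3/4}/\sqrt\pi . \label{Nbound}
\end{equation}
If $f_b$ is not monotonic, the right-hand side is multiplied by $(\int|f_b'|\,\md\phi)^2$.

A value of this order is attained. Let $f_b$ approach a step function and let $\kappa$ approach a sharp cutoff, so that $\sigma^2=\Lambda^2/8\pi^2$. Then
\begin{equation}
\cN\ge\cN_1=\frac{1}{4\pi^2}\int_0^\Lambda\md k\,k^2e^{-4\sigma^2k^2}.
\end{equation}
Strictly at one loop the exponential would be absent, leaving the divergence $\Lambda^3/12\pi^2$. The exponential, which sums self-contractions of all orders, turns this growth over at $\Lambda\sim\sqrt v$. For $\Lambda^2=\sqrt2\,\pi$ we find $\cN_1=(\Lambda^3/4\pi^2)\int_0^1y^2e^{-y^2}\md y>0.044$. With $\lambda=\sqrt{2\pi}\,\cP^{1/4}$, Eq.~\eqref{main} becomes
\begin{gather}
\Delta_s^2(p)-\Delta^2_{s(0)}(p)=C\,\cP^{5/4}x^3W^2(x)+\cO(\cP^{3/2}),\nonumber\\
0.22<\sup C\le2\sqrt2\,e^{-3/4}<1.34 . \label{sum}
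\end{gather}
The supremum is over all monotonic bare profiles and all regulators. Beyond dressing the potential, the loops thus give a relative correction of order $\cP^{1/4}$ at most, and this exponent cannot be improved.

These results have a definite range of validity. They rest on an expansion in the number of vertices, whose convergence we have not established. The bound \eqref{sum} concerns the leading coefficient, and we have not bounded the remainder uniformly in $f_b$ and $\kappa$. At $\cP=0.01$, where $\lambda\simeq0.8$, it is only an estimate of the full correction. Our error terms also refer to fixed $p/k_e$. The contribution we have calculated is negligible on CMB scales when $p\ll k_e$, and for the absence of a scale-invariant piece in the remainder we refer to \cite{Ema,FangWard,Artigas}. Smooth exits from USR, with $\Delta N\gtrsim1$, are not constrained by \eqref{bound}. We have not treated noncanonical kinetic terms.

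In conclusion, we have obtained the power spectrum generated by a sharp exit from USR at every loop order, to leading order in the duration of the exit. The loops add shot noise of a universal shape near the scale $k_e$, with the coefficients \eqref{Lloop}. Their expansion parameter is $\cP/\Delta N^4$, so the bound of Kristiano and Yokoyama is replaced by the stronger condition \eqref{bound}. A potential that is sharper than this allows is smeared by vacuum fluctuations, and the loops that diverge one by one sum to the finite, nonanalytic correction \eqref{sum}.

\end{document}
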